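\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Len}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\title{An energy proof that the topologist's sine curve\\ becomes smooth under level-set flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam and Lauer showed that level-set flow instantly turns the topologist's sine curve into a smooth closed curve. We give a short proof of their theorem. It rests on one inequality, obtained by integrating by parts twice: after time $t$ of curve shortening flow, a closed curve $\gamma$ has length at most $\int_\gamma(1+y^2/2t)\,|dx|$. The proof counts no intersections and does not use Lauer's regularity theorem for locally-connected sets.
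\end{abstract}

\section{Introduction}

The level-set flow of Chen--Giga--Goto~\cite{CGG} and Evans--Spruck~\cite{ES} assigns an evolution $K_t$ to every compact set $K$, and extends mean curvature flow. One may therefore ask how rough $K$ can be if $K_t$ is to be smooth at positive times. Lam and Lauer~\cite{LL} found the first such planar example that is not locally-connected, the topologist's sine curve $T$ of Definition~\ref{def:T}. The purpose of this note is to give a simpler proof of their result. Let $\Omega$ be the domain enclosed by $T$, let $m$ denote area, and put $\tau=m(\Omega)/2\pi$.

\begin{theorem}[Lam--Lauer]\label{main}
For $0<t<\tau$ the sets $T_t$ are smooth embedded closed curves moving by curve shortening flow. They shrink to a point at time $\tau$, after which $T_t$ is empty. This is the only such flow on $(0,\tau)$ that converges to $T$ in the Hausdorff distance as $t\to0$.
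\end{theorem}

Smoothing of rough data is well understood for graphs. Ecker and Huisken~\cite{EH} treated locally Lipschitz functions, Evans and Spruck~\cite{ES3} continuous ones, Chou and Kwong~\cite{CK} those in $L^p_{\mathrm{loc}}$ with $p>1$, and Sobnack and Topping~\cite{ST} those in $L^1$. Beyond graphs, Hershkovits~\cite{He} treated sufficiently flat Reifenberg sets. Lauer~\cite{L} proved that $\partial K_t$ is a finite union of smooth curves whenever $K\subset\R^2$ is compact, connected and locally-connected.

The proof in~\cite{LL} is a reduction to this last theorem. The lengths of evolving approximations to $T$ are bounded by counting their intersections with lines and grim reapers. The limit then has finite $\mathcal H^1$-measure, so it is locally-connected and~\cite{L} applies. From~\cite{L,LL} we keep the plan of trapping $T$ in thin annuli, bounding the lengths of their boundaries, and using area to identify the inner and outer limits. We obtain the length bound by a direct calculation, and pass from it to smoothness using only the classical theory of smooth curves.

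\subsection{Overview}

\begin{defn}[Topologist's sine curve]\label{def:T}
Fix $\rho>0$. Let $G$ be the union of $V=\{0\}\times[-1,1]$ and the graph of $\sin(1/x)$ over $(0,\rho]$. Let $\sigma$ be any smooth compact arc that runs from $(\rho,\sin(1/\rho))$ to a point of $V$ and is otherwise disjoint from $G$. We set $T=G\cup\sigma$.
\end{defn}

Collapsing $V$ to a point turns the plane into a plane and $T$ into a Jordan curve. So $\R^2\setminus T$ has one bounded component $\Omega$ and one unbounded component $\Omega'$. Since $T\setminus V$ is dense in $T$, we have $\partial\Omega=\partial\Omega'=T$. Clearly $m(T)=0$.

The length of $T$ is infinite, but only because of its vertical motion. Accordingly, $T$ can be approximated from either side by smooth curves $\gamma$ whose \emph{horizontal variation}
$$
W(\gamma)=\int_\gamma|dx|
$$
stays bounded. Our main estimate says that at positive times this controls the full length $\Len$.

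\begin{theorem}\label{length}
If $\gamma_t$, $0\le t\le t_0$, is a smooth curve shortening flow of closed curves and $t_0>0$, then
$$
\Len(\gamma_{t_0})\le\int_{\gamma_0}\Big(1+\frac{y^2}{2t_0}\Big)\,|dx|.
$$
\end{theorem}

Flows of bounded length subconverge smoothly on some time interval. The inner and outer limits are nested and enclose the same area, so they agree, and Theorem~\ref{main} follows.

\subsection{The proof of Theorem~\ref{length}}

The model is the familiar energy identity for a periodic graph moving by $\partial_ty=(\arctan y_x)_x$:
$$
\frac{d}{dt}\int y^2\,dx=-2\int y_x\arctan y_x\,dx .
$$
The integrand on the right grows like $|y_x|$, so the dissipation controls length. On a closed curve we use $\int y^2\,|dx|$ instead. The points where the curve folds over turn out to contribute a term of the favourable sign, so they never need to be located or counted. We are not aware of an earlier statement of the resulting inequality.

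\subsection{Organization of the paper}

Section~\ref{sec:lsf} lists the classical facts that we use and constructs the approximations. Theorem~\ref{length} is proved in Section~\ref{sec:length}, the compactness statement in Section~\ref{sec:limits}, and Theorem~\ref{main} in Section~\ref{sec:proof}. Section~\ref{sec:diffeo} is a supplement, not needed for Theorem~\ref{main}, which extends the result to all diffeomorphic images of $T$.

\section{Level-set flow and approximating annuli}\label{sec:lsf}

On a smooth closed curve $\gamma=(x,y)$ with arclength $s$, write $\gamma_s=(\cos\theta,\sin\theta)$, $\nu=(-\sin\theta,\cos\theta)$ and $\kappa=\theta_s$. Curve shortening flow is the equation $\partial_t\gamma=\kappa\nu$. It implies~\cite{GH}
\begin{equation}\label{evol}
\partial_t y=\kappa\cos\theta,\qquad \partial_t\theta=\kappa_s,\qquad \partial_t(ds)=-\kappa^2ds,\qquad \partial_t\kappa=\kappa_{ss}+\kappa^3.
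\end{equation}
We use two standard results about smooth flows.
\begin{enumerate}
\item[(C1)] An embedded closed curve stays smooth and embedded until it shrinks to a point, and the area it encloses decreases at rate $2\pi$. Disjoint curves stay disjoint~\cite{GH,G}.
\item[(C2)] If $|\kappa|\le K$ for $t\in[a,b]$, then $|\partial_s^j\kappa|\le C(j,K,b-a)\,(t-a)^{-j/2}$ for all $j\geq 1$ and $t\in(a,b]$. See~\cite{EH} or~\cite[Section~1]{Ha}.
\end{enumerate}

As in~\cite{LL}, we work with Ilmanen's description of the level-set flow~\cite{I}.

\begin{defn}[Level-set flow]
A family of compact sets $\{K_t\}_{t\ge0}$ with closed space-time track is a \emph{weak-set flow} if $K_a\cap\Sigma_a=\emptyset$ implies $K_b\cap\Sigma_b=\emptyset$ for every smooth flow $\{\Sigma_t\}_{t\in[a,b]}$ of embedded closed curves with $a\ge0$. The \emph{level-set flow} of $K$ is the largest weak-set flow with $K_0=K$.
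\end{defn}

Its basic properties are as follows~\cite{ES,I,HW}.
\begin{enumerate}
\item[(L1)] If $K\subset K'$ then $K_t\subset K'_t$. Also $(K_a)_t=K_{a+t}$.
\item[(L2)] A smooth embedded closed curve follows its curve shortening flow down to a point and then disappears. The closed annulus between two such curves evolves as the annulus between their flows, for as long as both are smooth.
\end{enumerate}

\subsection{Approximations}

\begin{lemma}\label{annuli}
There are closed annuli $A_n$, with smooth inner boundary $\alpha_n\subset\Omega$ and smooth outer boundary $\beta_n\subset\Omega'$, such that
$$
A_{n+1}\subset\operatorname{int}A_n,\qquad \bigcap_nA_n=T,\qquad \sup_n\big(W(\alpha_n)+W(\beta_n)\big)<\infty .
$$
\end{lemma}

\begin{proof}
Tile the plane by closed squares of side $h\le1$, arranged in columns, with every second column shifted up by $h/2$. Let $Q$ be the union of the tiles that meet $T$. It is connected and contains $T$ in its interior. No two tiles meet in a single point, so $\partial Q$ is a disjoint union of simple polygons.

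The set $G$ meets at most $\rho/h+2$ columns, each in a connected set. Hence in each of these columns the tiles meeting $G$ form one rectangle. If $\ell$ is the length of $\sigma$, then $\sigma$ meets at most $9(\ell/h+1)$ tiles. Thus $Q$ is a union of at most $(\rho+9\ell)/h+11$ rectangles of width $h$, and
$$
W(\partial Q)\le 2\rho+18\ell+22 .
$$
Round off the corners of $Q$ by very short arcs on which $x$ is monotone. This does not change $W(\partial Q)$.

Fix $p\in\Omega$ and take $h$ so small that $p\notin Q$. As $Q$ is connected, each component of its complement is bounded by a single curve. Remove from the plane the component containing $p$ and the unbounded component. What remains is an annulus $A(h)\supset Q$ with one boundary curve in $\Omega$ and one in $\Omega'$. A closed connected subset of $\R^2\setminus T$ that contains $p$, or contains the exterior of a disk, misses $Q$ for small $h$, and then it misses $A(h)$. Every point of $\R^2\setminus T$ lies in such a set, and the complement of $\operatorname{int}A(h')$ consists of two such sets. So we may take $A_n=A(h_n)$ with $h_n\to0$ fast enough.
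\end{proof}

The next observation is taken from~\cite{L,LL}. We include its proof.

\begin{lemma}\label{cap}
$T_t=\bigcap_n(A_n)_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By (L1) the compact sets $(A_n)_t$ decrease with $n$ and contain $T_t$. A closed curve that misses their intersection at some time misses one of them, and its flow continues to do so. Hence the intersection is a weak-set flow starting at $T$, and so lies in $T_t$.
\end{proof}

\section{Proof of Theorem~\ref{length}}\label{sec:length}

\begin{proof}
Since $|dx|=|\cos\theta|\,ds$, we replace $|\cos\theta|$ by the smooth function
$$
g(\theta)=\sqrt{1-\lambda^2\sin^2\theta},\qquad 0<\lambda<1 .
$$
It satisfies
$$
g\ge\cos^2\theta,\qquad g+g''=\frac{1-\lambda^2}{g^3}>0,\qquad g\cos\theta-g'\sin\theta=\frac{\cos\theta}{g}.
$$
Let $F=y^2+2(t_0-t)\ge0$ and $I(t)=\int_{\gamma_t}Fg(\theta)\,ds$. We differentiate using~\eqref{evol} and integrate the term containing $\kappa_s$ by parts, noting that $F_s=2y\sin\theta$:
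\begin{align*}
I'&=\int\Big(-2g+2y\kappa g\cos\theta+Fg'\kappa_s-Fg\kappa^2\Big)ds\\
&=\int\Big(-2g+2y\kappa\,(g\cos\theta-g'\sin\theta)-F(g+g'')\kappa^2\Big)ds\\
&\le\int\Big(-2\cos^2\theta+2y\,\frac{\kappa\cos\theta}{g}\Big)ds .
\end{align*}
Now $\kappa\cos\theta/g=\psi_s$, where $\psi=\lambda^{-1}\arcsin(\lambda\sin\theta)$ is a single-valued function on the curve, and $\psi\sin\theta\ge\sin^2\theta$. Integrating by parts again,
$$
I'\le-2\int\big(\cos^2\theta+\psi\sin\theta\big)\,ds\le-2\Len(\gamma_t).
$$
Length is non-increasing and $I(t_0)\ge0$, so
$$
2t_0\,\Len(\gamma_{t_0})\le2\int_0^{t_0}\Len(\gamma_t)\,dt\le I(0)=\int_{\gamma_0}(y^2+2t_0)\,g(\theta)\,ds .
$$
Letting $\lambda\to1$ gives the result.
\end{proof}

The curves in Lemma~\ref{annuli} all lie in the bounded set $A_1$. Also $m(A_n)\to m(T)=0$, so the areas they enclose tend to $m(\Omega)$. With (C1) we obtain:

\begin{corollary}\label{bounded}
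For $0<t<\tau$ and all large $n$, the curves $(\alpha_n)_t$ and $(\beta_n)_t$ are smooth and have lengths bounded independently of $n$.
\end{corollary}

\section{Smooth limits of flows with bounded length}\label{sec:limits}

The arguments in this section are of a standard kind; see Angenent~\cite{A1} for much more general results on curves with $p$-integrable curvature.

\begin{lemma}\label{curv}
Let $\gamma_t$, $t\in[a,b]$, be a smooth flow of embedded closed curves with $\Len(\gamma_a)\le\Lambda$. There are $K,\delta>0$, depending only on $\Lambda$ and $b-a$, such that $|\kappa|\le K$ on some subinterval of $[a,b]$ of length $\delta$.
\end{lemma}

\begin{proof}
Let $E=\int\kappa^2ds$, $D=\int\kappa_s^2\,ds$ and $M=\max\kappa^2$. Since $4\pi^2=(\int\kappa\,ds)^2\le\Len E$, we have $\min\kappa^2\le E/\Len\le E^2$. Therefore
\begin{equation}\label{sup}
M\le\min\kappa^2+\int|\kappa\kappa_s|\,ds\le E^2+\sqrt{ED},
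\end{equation}
and by~\eqref{evol},
\begin{equation}\label{ode}
E'=-2D+\int\kappa^4ds\le-2D+ME\le-D+2E^3 .
\end{equation}
As $\Len'=-E$, there is a time $t_1$ in the first half of $[a,b]$ with $E(t_1)\le E_0:=2\Lambda/(b-a)$. Put $\delta_1=\min\{(b-a)/4,\,1/(8E_0^2)\}$. On $[t_1,t_1+\delta_1]$, inequality~\eqref{ode} gives first $E\le2E_0$ and then $\int D\,dt\le3E_0$. By~\eqref{sup} there is a time $t_2$ in this interval with $M(t_2)\le M_0:=4E_0^2+E_0\sqrt{6/\delta_1}$. Finally, the maximum principle for $\kappa$ gives $M'\le2M^2$. Hence $M\le2M_0$ on $[t_2,t_2+\delta]$, where $\delta=\min\{(b-a)/4,\,1/(4M_0)\}$.
\end{proof}

\begin{lemma}\label{compact}
Let $(\gamma_n)_t$, $t\in[a,b]$, be smooth flows of embedded closed curves that lie in a fixed disk and have uniformly bounded length. Then on some nondegenerate subinterval a subsequence converges smoothly, after reparametrization, to a flow of embedded closed curves.
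\end{lemma}

\begin{proof}
By Lemma~\ref{curv} and (C2), along a subsequence $\kappa$ and all its derivatives are uniformly bounded on a common interval $[a',b']$. The lengths are then at least $2\pi/K$. Parametrize with constant speed at time $a'$. The Arzel\`a--Ascoli theorem yields a smooth limit flow $\gamma_t$ of immersed curves, with rotation number $\pm1$.

Suppose that two branches of $\gamma_t$ meet at a time $t>a'$. They are tangent there, since a transverse crossing would persist in $(\gamma_n)_t$. Near this point of space-time they are therefore the graphs of two solutions of $\partial_tv=v_{xx}/(1+v_x^2)$ over the common tangent line. These solutions are ordered, being limits of disjoint graphs, so by the strong maximum principle they coincide near the point at time $t$. It follows that $\gamma_t$ is a covering map onto an embedded closed curve. The covering has one sheet because the rotation number is $\pm1$. Thus $\gamma_t$ is embedded for all $t\in(a',b']$.
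\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}
Fix $0<\epsilon<\tau$. By Corollary~\ref{bounded} we can apply Lemma~\ref{compact} to $(\alpha_n)_t$ on $[\epsilon/2,\epsilon]$, and then to $(\beta_n)_t$ on the resulting subinterval. This gives a time $t_1\le\epsilon$ and a subsequence along which $(\alpha_n)_{t_1}$ and $(\beta_n)_{t_1}$ converge smoothly to embedded curves $\alpha$ and $\beta$. By (C1), the closed disks bounded by $\alpha$ and $\beta$ are nested, and both have area $m(\Omega)-2\pi t_1$. Hence $\alpha=\beta$.

A point off $\alpha$ eventually lies inside $(\alpha_n)_{t_1}$ or outside $(\beta_n)_{t_1}$, so by (L2) it is not in $(A_n)_{t_1}$. A point on $\alpha$ is a limit of points of the decreasing compact sets $(A_n)_{t_1}$, so it belongs to all of them. Lemma~\ref{cap} now gives $T_{t_1}=\alpha$. By (L1) and (L2), from time $t_1$ onward $T_t$ is the curve shortening flow of $\alpha$, which becomes extinct at time $\tau$. Since $\epsilon$ was arbitrary, the first two assertions follow.

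Next we check that $T_t\to T$. Any neighbourhood of $T$ contains some $A_n$, and so contains $T_t\subset(A_n)_t$ for small $t$. Any open disk centred on $T$ meets both $\Omega$ and $\Omega'$. For large $n$ it therefore contains a segment from the inside of $\alpha_n$ to the outside of $\beta_n$. For small $t$ this segment still runs from the inside of $(\alpha_n)_t$ to the outside of $(\beta_n)_t$. It then meets $(A_j)_t$ for every $j\ge n$, and hence meets $T_t$.

Finally, let $\Sigma_t$ be any smooth flow of embedded closed curves converging to $T$ as $t\to0$. Since $T\subset\operatorname{int}A_n$, we have $\Sigma_t\subset(A_n)_t$ for small $t$, and so for all $t$ by (L1). Thus $\Sigma_t\subset T_t$, and equality holds because both are Jordan curves.
\end{proof}

\begin{remark}
The same proof applies if $G$ is the closure of the graph of $\sin(1/x)$ over $0<|x|\le\rho$ and $\sigma$ joins its two ends. This gives an example that is not path-connected, as announced in~\cite{LL}.
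\end{remark}

\section{Diffeomorphic images}\label{sec:diffeo}

Lam and Lauer remark that their argument extends to diffeomorphic images of $T$ in which the image of $V$ is straight. The calculation of Section~\ref{sec:length} covers these too, and needs no straightness, once the vertical lines are replaced by an evolving foliation. Such foliations were used for length estimates in~\cite{L}. We need one more classical fact: a smooth one-parameter family of smooth closed curves evolves, for a short time, as a smooth family (see~\cite{A2}).

\begin{theorem}
Theorem~\ref{main} holds for $\Phi(T)$, for every diffeomorphism $\Phi$ of the plane.
\end{theorem}

\begin{proof}
Let $\gamma_t$ be the flow of $\Phi(\alpha_n)$ or $\Phi(\beta_n)$. It suffices to bound $\Len(\gamma_t)$ independently of $n$ for each small $t>0$, since Section~\ref{sec:proof} then applies to the annuli $\Phi(A_n)$.

Take an open square $S\supset A_1$ and a compact neighbourhood $U\subset\Phi(S)$ of $\Phi(A_1)$. Extend the vertical segments of $S$ to a foliation of an annulus by smooth closed curves, apply $\Phi$, and evolve the leaves. For a short time they still foliate a region containing $U$. So there is a smooth function $f$ on some $U\times[0,t_0]$ with $f(\Phi(x,y),0)=x$ and $\nabla f\ne0$, whose level sets move by curvature. This means that $\partial_tf=\nabla^2f(e,e)$, where $e$ is a unit vector orthogonal to $\nabla f$. Define $\eta$ by $\eta(\Phi(x,y))=\pm y$. Choosing the sign and decreasing $t_0$, we may assume that $J=\det(\nabla f,\nabla\eta)>0$, and that all the curves $\gamma_t$ exist and lie in $U$ for $t\le t_0$.

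Let $\phi$ and $F$ be the restrictions of $f$ and $e^{\mu\eta}$ to the moving curve, with $\mu>0$ to be chosen, and put $I(t)=\int F|\phi_s|\,ds$. For fixed $\mu$, Lemma~\ref{annuli} bounds $I(0)$ independently of $n$. We claim that for almost every $t$
\begin{equation}\label{kato}
I'\le\int\sgn(\phi_s)\,(\phi_s\,\partial_tF-F_s\,\partial_t\phi)\,ds=\mu\int\sgn(\phi_s)\,F\,(J\kappa-\eta_s\,\partial_tf)\,ds .
\end{equation}
The equality follows from $\partial_tF=\mu F\kappa\,\nabla\eta\cdot\nu$ and $\partial_t\phi=\kappa\,\nabla f\cdot\nu+\partial_tf$. For the inequality, note that
$$
\partial_t\phi-\phi_{ss}=\nabla^2f(e,e)-\nabla^2f(\gamma_s,\gamma_s)=O(|\phi_s|).
$$
In a fixed parameter $u$ this reads $\partial_t\phi=|\gamma_u|^{-2}\phi_{uu}+O(|\phi_u|)$. With $r(z)=\sqrt{z^2+\epsilon^2}$ we have
$$
\frac d{dt}\int F\,r(\phi_u)\,du=\int\big(r\,\partial_tF-r'F_u\,\partial_t\phi-Fr''\phi_{uu}\,\partial_t\phi\big)\,du .
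$$
The last term of the integrand is at most an $\epsilon$-independent multiple of $|\phi_u|\,r''(\phi_u)$, which is bounded by $1$ and tends pointwise to $0$ with $\epsilon$. Integrating in time and letting $\epsilon\to0$ proves~\eqref{kato}, as $I$ is Lipschitz.

Let $\vartheta$ be the angle from $\nabla f$ to $\gamma_s$, and let $\psi=\arcsin(\sin\vartheta)$. With constants independent of $n$ and $\mu$,
$$
\phi_s=|\nabla f|\cos\vartheta,\qquad \kappa=\vartheta_s+O(1),\qquad \eta_s=\frac{J}{|\nabla f|}\sin\vartheta+O(|\cos\vartheta|).
$$
Since $\psi\sin\vartheta\ge1-|\cos\vartheta|$, it follows that $J\eta_s\psi\ge c-C|\phi_s|$ with $c>0$. Also $\sgn(\phi_s)\,\vartheta_s=\psi_s$ almost everywhere. Integrating by parts in~\eqref{kato},
$$
I'\le-\mu^2\int FJ\eta_s\psi\,ds+C\mu\int F\,ds\le C\mu^2I-(c\mu^2-C\mu)\int F\,ds .
$$
Fix $\mu$ with $c\mu^2-C\mu\ge1$. Gronwall's inequality then bounds $\int_0^{t_0}\Len(\gamma_t)\,dt$, and hence $t\,\Len(\gamma_t)$ for $t\le t_0$, independently of $n$.
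\end{proof}

\end{document}
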